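\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\erfc}{erfc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Steady thermohaline staircases and the critical density ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Boussinesq fluid in which cold fresh water lies above warm salty water, so that the density is statically stable. Such fluids are observed to form staircases of well-mixed layers even when the state of rest is linearly stable. Heuristic models end this regime at the density ratio $\tau^{-1/2}$, where $\tau$ is the ratio of the two diffusivities. We construct exact steady staircases for every Prandtl number, every density ratio in $[1,\tau^{-1/2})$ and every sufficiently large step height. We compute their heat and salt fluxes, which obey Turner's $4/3$ law. We also show that staircases made of fast rolls cannot exist above $\tau^{-1/2}$. Each step is a row of eddies of nearly constant vorticity. That constant is selected by a solvability condition of Feynman--Lagerstrom type, and is found together with the boundary layers by a fixed point argument.
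\end{abstract}

\maketitle

\section{Introduction}

Let $\ell>0$. In the vertical plane $\mathbb{R}^2\ni(x,z)$, consider the Boussinesq equations for a fluid carrying heat and salt:
\begin{gather}
\Pra^{-1}(\p_tu+u\cdot\nabla u)+\nabla p=\Delta u+\Ra\,(T-\R S)\,e_z,\qquad \nabla\cdot u=0,\label{mom}\\
\p_tT+u\cdot\nabla T=\Delta T,\qquad \p_tS+u\cdot\nabla S=\tau\Delta S.\label{scal}
\end{gather}
There are no walls. We require $u$, $T+z$, $S+z$ and the non-hydrostatic pressure to be periodic, with period $2\ell$ in $x$ and $2$ in $z$. Here $\Pra>0$ is the Prandtl number, $\tau\in(0,1)$ is the ratio of diffusivities, and $\Ra$ is the thermal Rayleigh number of a layer of unit height. The \emph{density ratio} $\R$ compares the stabilizing effect of salt with the destabilizing effect of heat. We take $\R\ge1$, so that the fluid is not top-heavy.

The state of rest $u=0$, $T=S=\frac12-z$ is linearly stable at every $\Ra$ once
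\begin{equation}\label{lin}
\R\ge\frac{\Pra+1}{\Pra+\tau},
\end{equation}
see \cite{BG,Radko}. For sea water, with $\Pra\approx7$ and $\tau\approx0.01$, this threshold is about $1.14$. On the other hand, Joseph's energy method for a fluid layer \cite{Joseph} gives global stability at every $\Ra$ only when $\R\ge\tau^{-1}\approx100$. The Arctic Ocean contains long-lived staircases, in which well-mixed convecting layers are separated by thin interfaces, at density ratios between about $2$ and $7$ \cite{Tim}. These lie well inside the gap.

\begin{question}\label{q1}
Do \eqref{mom}--\eqref{scal} have staircase solutions in the linearly stable range, and up to which density ratio?
\end{question}

Subcritical motion was predicted by Veronis \cite{Veronis} from a truncated model, computed by Huppert and Moore \cite{HM}, and described by Proctor \cite{Proctor} through formal asymptotics as $\tau\to0$. Turner \cite{Turner} proposed that the heat flux through a staircase is proportional to the $4/3$ power of the temperature jump across a step. The models of Linden and Shirtcliffe \cite{LS} and Spruit \cite{Spruit} predict that staircases end at $\R=\tau^{-1/2}$. The rigorous results that we know concern stability, local bifurcation \cite{BHMW} and upper bounds on the fluxes \cite{BGKM}. None of them produces a staircase.

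We look for staircases whose steps are rows of counter-rotating rolls. Let $D=(0,\ell)\times(0,1)$, and let $\iota(x,z)=(\ell-x,1-z)$ be the half-turn about its center. Write $u=(\psi_z,-\psi_x)$ and $\omega=-\Delta\psi$. We call a smooth steady solution \emph{cellular} if $\psi$ is periodic and odd in both $x$ and $z$, the functions $T+z-\frac12$ and $S+z-\frac12$ are even in $x$ and odd in $z$, and $(\psi,T,S)\circ\iota=(\psi,-T,-S)$. Such a solution is determined by its values in $D$, where $\psi=\omega=0$ on $\p D$ and both $\theta=T$ and $\theta=S$ satisfy
\begin{equation}\label{bc}
\theta|_{z=0}=\tfrac12,\qquad\theta|_{z=1}=-\tfrac12,\qquad\theta_x|_{x=0,\ell}=0.
\end{equation}
With $\langle\cdot\rangle$ the average over $D$, the fluxes are measured by
\[
\Nu_T=1+\langle u_2T\rangle=\langle|\nabla T|^2\rangle,\qquad \Nu_S=1+\tau^{-1}\langle u_2S\rangle=\langle|\nabla S|^2\rangle,
\]
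and the balance of kinetic energy reads
\begin{equation}\label{energy}
\langle\omega^2\rangle=\Ra\,\big[(\Nu_T-1)-\tau\R(\Nu_S-1)\big].
\end{equation}
The ratio $\tau^{-1/2}$ first appears as an obstruction. The following is proved in \S\ref{secnec}.

\begin{thm}[Critical density ratio]\label{thmnec}
Fix $\ell,\tau,\R$, and take a sequence of cellular solutions with arbitrary Rayleigh and Prandtl numbers. Suppose that $A_n:=\|\omega_n\|_{L^\infty}\to\infty$, and that $\omega_n/A_n$ converges weakly-$*$ in $L^\infty(D)$ to a function $\omega_*\ge0$ that is not identically zero. Then $\Nu_S/\Nu_T\to\tau^{-1/2}$, and $\R\le\tau^{-1/2}$.
\end{thm}

When the fluid moves fast, one expects $T$, $S$ and $\omega$ to become constant inside each roll, as in the theory of Prandtl and Batchelor \cite{Batchelor}. The limiting stream function is then a multiple of $\psi_0$, where
\[
-\Delta\psi_0=1\ \text{ in }D,\qquad\psi_0=0\ \text{ on }\p D.
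\]
The Euler equations leave the multiple undetermined.

\begin{question}
What selects the vorticity of the rolls, and is the condition $\R<\tau^{-1/2}$ enough for them to exist?
\end{question}

For an eddy driven by a moving wall, Feynman and Lagerstrom \cite{FL} selected the vorticity by requiring the boundary layer to close up after one circuit. Drivas, Iyer and Nguyen \cite{DIN} turned this into an existence proof for the Prandtl layer. They write the layer in von Mises variables, treat the core vorticity as an unknown, and recompute it at each step of an iteration from a first moment in the stream function. We use this idea for the full system \eqref{mom}--\eqref{scal}. In \S\ref{secder} the first moment leads to
\begin{equation}\label{selected}
\Omega_*=\big[\mathsf{k}\,(1-\sqrt\tau\,\R)\big]^{2/3},
\end{equation}
where $\mathsf{k}=\mathsf{k}(\ell)>0$ is the constant in \eqref{kdef}, given by a periodic heat equation on a half-line. Set $d_1=\min(x,\ell-x)$ and $d_2=\min(z,1-z)$. Our main result, proved in \S\ref{secmain}, is the following.

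\begin{thm}[Existence of steady staircases]\label{thmmain}
Let $\ell>0$, $\Pra>0$, $0<\tau<1$ and $1\le\R<\tau^{-1/2}$. For every sufficiently large $\Ra$, equations \eqref{mom}--\eqref{scal} have a cellular solution with
\begin{align*}
\Nu_T&=\mathsf{k}^{4/3}(1-\sqrt\tau\,\R)^{1/3}\,\Ra^{1/3}\big(1+O(\Ra^{-1/40})\big),\\
\Nu_S&=\tau^{-1/2}\,\Nu_T\big(1+O(\Ra^{-1/40})\big).
\end{align*}
It satisfies $\|\omega\|_{L^\infty}=O(\Ra^{2/3})$ and $\|\Ra^{-2/3}\psi-\Omega_*\psi_0\|_{C^1(\overline D)}=O(\Ra^{-1/40})$. At all points of $D$ with $d_1d_2\ge\Ra^{-3/10}$,
\[
|T|+|S|=O(\Ra^{-10}),\qquad \Ra^{-2/3}\omega=\Omega_*+O(\Ra^{-1/40}).
\]
\end{thm}

By reflection, $T$ and $S$ are close to $-j$ in the layer $j<z<j+1$, outside thin interfaces and plumes. The solution is therefore a staircase. Together, the two theorems answer Question \ref{q1} for staircases of rolls, apart from the endpoint $\R=\tau^{-1/2}$.

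\begin{rem}[Subcriticality and the $4/3$ law]
The range in Theorem \ref{thmmain} overlaps \eqref{lin} exactly when $\Pra>\sqrt\tau$. For sea water the overlap is about $1.14\le\R<10$, which contains the Arctic values. At fixed mean gradients, $\Ra$ is proportional to the fourth power of the step height. A single linearly stable stratification thus supports steady staircases with all sufficiently large steps, and their fluxes are unbounded. In dimensional terms, $\Nu_T\propto\Ra^{1/3}$ is Turner's law. Restriction to $0<z<N$ gives a solution with $N$ steps between stress-free plates, the setting of \cite{Veronis,HM}.
\end{rem}

\begin{rem}[Related work]
The periodic layer of a passive scalar in a cellular flow is due to Childress \cite{Childress}, and was justified for a given smooth flow in \cite{FP,NPR}. Rolls with a core of constant vorticity appear in the formal theory of one-component convection of Robinson \cite{Robinson} and Chini and Cox \cite{CC}. That theory contains the same constant $\mathsf{k}^{4/3}$, numerically about $0.2723$ for $\ell=1$ \cite{CC,Wen}. Rigorous constructions of Prandtl--Batchelor flows, such as \cite{FGLT,GLZ}, perturb a rigid rotation driven by the wall. Here the eddy drives itself, and its boundary passes through four stagnation points.
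\end{rem}

The stagnation points are the main difficulty. Near them the boundary layer vorticity is of the same order as the core vorticity, and could in principle create new eddies. We exclude this by using the logarithmic divergence of the strain of $\psi_0$ at a corner, the mechanism exploited by Kiselev and \v{S}ver\'ak \cite{KS}. The resulting hyperbolic flow provides the barriers that keep the vorticity under control.

We make no claim about uniqueness or stability of these solutions. Theorem \ref{thmnec} concerns only rolls, so the following remains open.

\begin{question}
If $\Pra>\sqrt\tau$ and $\tau^{-1/2}\le\R<\tau^{-1}$, can any kind of motion be sustained?
\end{question}

\section{Derivation of the boundary layer equations}\label{secder}

Set $\delta=\Ra^{-1/3}$ and replace $(\psi,\omega)$ by $\delta^{-2}(\psi,\omega)$. With
\[
v=(\psi_z,-\psi_x),\qquad w=-\psi_x,\qquad L_\sigma=v\cdot\nabla-\sigma\delta^2\Delta,
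\]
the steady equations become
\begin{equation}\label{sys}
-\Delta\psi=\omega,\qquad L_1T=0,\qquad L_\tau S=0,\qquad L_{\Pra}\,\omega=\Pra\,\delta\,\p_x(T-\R S).
\end{equation}

We first argue formally. Suppose $\psi\approx\Omega\psi_0$, so that the flow is counterclockwise. Parametrize $\p D$ from the origin by the circulation $s=\int|\nabla\psi_0|\rmd l$. The horizontal and vertical sides have $s$-lengths
\begin{equation}\label{ab}
a=\int_0^\ell\p_z\psi_0(x,0)\rmd x,\qquad b=\int_0^1\p_x\psi_0(0,z)\rmd z,\qquad 2(a+b)=\ell.
\end{equation}
Introduce the von Mises variables
\begin{equation}\label{vm}
\Psi=\psi/\delta,\qquad Y=\Psi/\sqrt{\sigma\Omega}.
\end{equation}
To leading order, $L_\sigma=\Omega|\nabla\psi_0|^2(\p_s-\p_Y^2)$ near $\p D$. Both scalars are therefore described by the solution of
\begin{equation}\label{layer}
\begin{gathered}
\Theta_s=\Theta_{YY}\ \text{ on }\mathbb{R}\times(0,\infty),\qquad\Theta(s+a+b,Y)=-\Theta(s,Y),\\
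\Theta(s,0)=\tfrac12\ \text{ for }0<s<a,\qquad\Theta_Y(s,0)=0\ \text{ for }a<s<a+b.
\end{gathered}
\end{equation}
Let $\sD_s$ and $\sN_s$ be the Dirichlet and Neumann heat semigroups on the half-line, and let $E_s(Y)=\frac12\erfc(Y/2\sqrt s)$.

\begin{lem}\label{lemlayer}
For any $a,b>0$, problem \eqref{layer} has a unique bounded solution. Its profile at $s=a$ is $\vartheta=(I+\sD_a\sN_b)^{-1}E_a$. This function is smooth on $[0,\infty)$, decays exponentially with all its derivatives, and has $\vartheta(0)=\frac12$. Moreover,
\[
J(a,b):=2\int_0^\infty\vartheta\rmd Y\ge\sqrt{a/\pi}.
\]
\end{lem}

\begin{proof}
A bounded solution is smooth for $Y>0$. By antiperiodicity its Fourier modes in $s$ have frequencies $k\neq0$, and each is a multiple of $e^{-\sqrt{ik}\,Y}$ with $\operatorname{Re}\sqrt{ik}>0$. Hence $\Theta$ and its derivatives decay exponentially as $Y\to\infty$. Following $\vartheta=\Theta(a,\cdot)\in L^2$ through half a period gives
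\[
\vartheta=E_a-\sD_a\sN_b\vartheta.
\]
The nonzero spectrum of $\sD_a\sN_b$ on $L^2$ is that of the nonnegative operator $\sN_{b/2}\sD_a\sN_{b/2}$. So this equation has exactly one solution. It is bounded, smooth and equal to $\frac12$ at the origin, and it generates a bounded solution of \eqref{layer}.

Since $\sN_b1=1$ and $\sD_a1=1-2E_a$, integrating the equation for $\vartheta$ gives
\[
2\int\vartheta=\int E_a+2(E_a,\sN_b\vartheta)_{L^2}.
\]
Here $\int E_a=\sqrt{a/\pi}$, and $(E_a,\sN_b\vartheta)=(\vartheta,\sN_b\vartheta)+(\sD_a\sN_b\vartheta,\sN_b\vartheta)\ge0$.
\end{proof}

With $a,b$ as in \eqref{ab}, we define
\begin{equation}\label{kdef}
J=J(a,b),\qquad\mathsf{k}=J/\ell.
\end{equation}
The vorticity in the layer formally satisfies
\[
\p_s\omega=\Pra\,\Omega\,\p_\Psi^2\omega-\Pra\,\frac{\mathrm{d}z}{\mathrm{d}s}\,\p_\Psi(T-\R S),\qquad\omega|_{\Psi=0}=0,\qquad\omega|_{\Psi=\infty}=\Omega.
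\]
Multiply by $\Psi$ and integrate in $\Psi$ and over one period in $s$. This gives the Feynman--Lagerstrom condition
\[
\ell\,\Omega^2=\oint\int_0^\infty(T-\R S)\rmd\Psi\rmd z=\sqrt\Omega\,J\,(1-\sqrt\tau\,\R),
\]
whose positive root is \eqref{selected}. Only Lemma \ref{lemlayer} and the notation of this section are used in the proofs.

\section{Proof of Theorem \ref{thmnec}: Critical density ratio}\label{secnec}

In this section $\psi=\psi_n/A_n$ and $v=(\psi_z,-\psi_x)$. Then $|\Delta\psi|\le1$, and $\psi\to\psi_*$ in $C^1(\overline D)$ with $-\Delta\psi_*=\omega_*$. By Hopf's lemma, $\psi_*>0$ in $D$ and $\nabla\psi_*\ne0$ on the four open sides. Define $s$, $a_*$ and $b_*$ as in \S\ref{secder}, with $\psi_*$ in place of $\psi_0$.

Each scalar solves $v\cdot\nabla\theta=\ve^2\Delta\theta$ with \eqref{bc}, where $\ve^2=1/A_n$ for $T$ and $\ve^2=\tau/A_n$ for $S$. In particular $|\theta|\le\frac12$. We claim that
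\begin{equation}\label{claim}
F:=\ve\int_D|\nabla\theta|^2\longrightarrow J(a_*,b_*)>0.
\end{equation}
Granting this, both Nusselt numbers diverge and $\Nu_S/\Nu_T\to\tau^{-1/2}$. Since \eqref{energy} is nonnegative, $\sqrt\tau\,\R\le1$.

To prove \eqref{claim}, put $Y=\psi/\ve$. For $\zeta\in C^\infty(\overline D)$ and $\varphi\in C_c^\infty(\mathbb{R})$, testing the equation with $\zeta\varphi(Y)$ gives
\begin{equation}\label{weak}
\ve\int_D\nabla\theta\cdot\nabla\big(\zeta\varphi(Y)\big)-\frac1\ve\int_D\theta\,\varphi(Y)\,v\cdot\nabla\zeta=\ve\,\varphi(0)\int_{\p D}\zeta\,\p_n\theta.
\end{equation}
If $B_r$ is a ball of radius $r\le\operatorname{diam}D$ centered at a corner, then
\begin{equation}\label{cap}
\ve\int_{D\cap B_r}|\nabla\varphi(Y)|^2\le Cr\|\varphi'\|_{L^2}^2.
\end{equation}
Indeed, let $N(Y)=\int_0^Y(\varphi')^2$, and let $\xi$ be a cutoff for $B_r$ supported in $B_{2r}$. The left side is at most $\int\xi\,\nabla N(Y)\cdot\nabla\psi=-\int N(Y)\,\nabla\cdot(\xi\nabla\psi)$, and $|N|\le\|\varphi'\|_{L^2}^2$.

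First take $\zeta=\zeta(z)$ equal to $1$ for $z\le\frac14$ and to $0$ for $z\ge\frac34$, with $\varphi(0)=1$ and $|\varphi|\le1$. The right side of \eqref{weak} is then $F$. By \eqref{cap},
\begin{equation}\label{fluxid}
\Big|F-\frac1\ve\int_D\theta\,\varphi(Y)\,\zeta'\psi_x\Big|\le C\sqrt F\,\big(\|\varphi'\|_{L^2}+\sqrt\ve\,\big).
\end{equation}
For large $n$ the integrand lives near the vertical sides, where $(z,Y)$ are coordinates. The integral term is therefore at most $C\|\varphi\|_{L^1}$, and $F$ is bounded.

Along each open side use $(s,Y)$ as coordinates, $s$ being the parameter of the orthogonal projection onto that side. The bound on $F$ controls $\p_Y\theta$ in $L^2$ on compact sets. Along a subsequence, $\theta$ and $\p_Y\theta$ converge weakly to $\Theta$ and $\Theta_Y\in L^2(\mathrm{d}s\,\mathrm{d}Y)$. The limit is bounded and antiperiodic, and it has trace $\pm\frac12$ on the horizontal sides.

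Now let $\zeta$ be constant near each corner, and suppose that either $\varphi(0)=0$ or $\zeta$ vanishes on the horizontal sides. The right side of \eqref{weak} is zero. By \eqref{cap}, balls of small radius $r$ about the corners contribute $O(\sqrt r)$. Outside these balls the tangential derivative of $\psi$ tends uniformly to zero on the support of $\varphi(Y)$. Letting $n\to\infty$ and then $r\to0$, we obtain
\[
\iint\big(\zeta\,\varphi'\,\Theta_Y-\p_s\zeta\,\varphi\,\Theta\big)\rmd s\rmd Y=0.
\]
The boundary values of such $\zeta$ are dense in $W^{1,1}$ of the $s$-circle. Hence $\Theta$ solves the heat equation for $Y>0$, also across the corners, with the Neumann condition on the vertical sides. It is thus the solution in Lemma \ref{lemlayer}.

On the right side of the cell, $\int_0^\infty\Theta\rmd Y=\frac12J(a_*,b_*)$, and on the left side it has the opposite value. Pass to the limit in \eqref{fluxid}, and then replace $\varphi$ by $\varphi(\cdot/m)$ with $m\to\infty$. This gives \eqref{claim}.\qed

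\section{Proof of Theorem \ref{thmmain}}\label{secmain}

\subsection{Iteration and bootstraps}

We solve \eqref{sys}. Let $M\ge2\Omega_*$, $\eta>0$ and $0<\kappa\le\frac1{10}$ be constants to be chosen. Let $\X$ be the set of pairs $(\Omega,\omega)\in[\frac12\Omega_*,2\Omega_*]\times C(\overline D)$ such that $\omega\circ\iota=\omega$, $\omega|_{\p D}=0$ and
\begin{align}
|\omega|\le M,\quad|\nabla\omega|&\le\delta^{-3}&&\text{in }D,\label{b1}\\
|\omega-\Omega|&\le\delta&&\text{where }d_1d_2\ge\delta^{1-\kappa},\label{b2}\\
|\omega|&\le\eta&&\text{where }d_1d_2\le\delta^{1+\kappa}.\label{b3}
\end{align}
For small $\delta$ this set is nonempty, convex and compact.

Given $(\Omega,\omega)\in\X$, extend $\omega$ to an odd periodic function and let $\psi\in C^{2}$ be its odd periodic stream function. This fixes $v$ and $L_\sigma$. For $\sigma\in\{1,\tau\}$, let $\theta_\sigma$ solve $L_\sigma\theta_\sigma=0$ in the plane, with $\theta_\sigma+z-\frac12$ periodic and of mean zero. By uniqueness, $\theta_\sigma$ has the cellular symmetries. So it satisfies \eqref{bc}, and $|\theta_\sigma|\le\frac12$ in $D$. Define the next iterate by
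\begin{equation}\label{next}
L_{\Pra}\,\omega'=g:=\Pra\,\delta\,\p_x(\theta_1-\R\theta_\tau)\ \text{ in }D,\qquad\omega'|_{\p D}=0,\qquad\Omega'=\omega'(\tfrac\ell2,\tfrac12).
\end{equation}

\begin{prop}\label{propmain}
One can choose $\eta$, $M$ and $\kappa$ so that, for all small $\delta$, the map $(\Omega,\omega)\mapsto(\Omega',\omega')$ sends $\X$ into itself. Moreover, $\|\psi-\Omega\psi_0\|_{C^1}\le\delta^{1/3}$, $|\theta_\sigma|\le\delta^{30}$ where $d_1d_2\ge\delta^{1-\kappa}$, and
\begin{align}
\int_Dw\,\theta_\sigma&=\delta\sqrt{\sigma\Omega}\,\big(J+O(\delta^{3/40})\big),\label{pflux}\\
\Omega'&=\Omega_*^{3/2}\,\Omega^{-1/2}+O(\delta^{3/40}).\label{pomega}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmmain}]
For fixed $\delta$ the map is continuous, since the linear problems are uniquely solvable and obey uniform $W^{2,p}$ estimates. Schauder's theorem gives a fixed point. Its periodic extension solves \eqref{sys} with $T=\theta_1$ and $S=\theta_\tau$, and is smooth by elliptic regularity. The last equation in \eqref{sys} is the curl of \eqref{mom}. By the symmetries, the non-hydrostatic part of \eqref{mom} has mean zero, so the corresponding pressure is periodic.

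At the fixed point, \eqref{pomega} gives $\Omega=\Omega_*+O(\delta^{3/40})$. We have $\Nu_T=1+\delta^{-2}\langle wT\rangle$ and $\Nu_S=1+\tau^{-1}\delta^{-2}\langle wS\rangle$, so \eqref{pflux} gives the fluxes. The remaining statements follow from \eqref{b1}, \eqref{b2} and the proposition, because $\delta^{3/40}=\Ra^{-1/40}$ and $\delta^{1-\kappa}\le\Ra^{-3/10}$.
\end{proof}

The rest of the paper proves Proposition \ref{propmain}. Throughout, $\sigma\in\{1,\tau,\Pra\}$, the variables $\Psi$ and $Y$ are as in \eqref{vm}, and
\[
\Lambda=\log\tfrac1\delta,\qquad\mu=\delta^{1/12},\qquad\rho=\mu^3=\delta^{1/4},\qquad H=\delta^{-\kappa/2},\qquad r=d_1+d_2.
\]
The constants are chosen in the order $\eta$, $M$, $\kappa$, and then $\delta$ is taken small. The letters $c$ and $C$ denote positive constants depending only on $\ell,\Pra,\tau,\R$. Constants $C_M$ may also depend on $\eta$ and $M$. We write $O_*(Q)$ for a quantity bounded by $\delta^{-N\kappa}Q$ for small $\delta$, with $N$ an absolute constant. This notation absorbs $C_M$ and powers of $\Lambda$ and $H$.

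\subsection{$\psi$ estimates}

In each quarter of $D$, let $\p_1$ and $\p_2$ denote the derivatives with respect to $d_1$ and $d_2$.

\begin{lem}\label{lemflow}
Let $\eta$ be small, independently of $M$, and let $\kappa$ be small depending on $M$. For $(\Omega,\omega)\in\X$ we have
\begin{gather}
\|\psi-\Omega\psi_0\|_{C^1}\le\delta^{1/3},\qquad\|\nabla^2\psi\|_{L^\infty}\le C_M\Lambda,\label{f1}\\
\p_1\psi\ge c\Lambda d_2,\qquad\p_2\psi\ge c\Lambda d_1\qquad\text{if }d_1,d_2\le4\rho,\label{f2}\\
\p_1\psi\ge cd_2\ \text{ if }d_1\le\tfrac\ell4,\ d_2\ge\rho,\qquad\p_2\psi\ge cd_1\ \text{ if }d_2\le\tfrac14,\ d_1\ge\rho,\label{f3}\\
|\psi_x|\le C_M\Lambda d_2,\qquad|\psi_z|\le C_M\Lambda d_1,\qquad cd_1d_2\le\psi\le C_M\Lambda d_1d_2.\label{f4}
\end{gather}
There is $h_0\ge c$ such that $|\nabla\psi|\ge cr$ where $\psi\le h_0$. For $\delta\le h\le h_0$, the set $\{\psi=h\}$ is a single closed streamline, with period at most $C\Lambda$.
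\end{lem}

\begin{proof}
The set $\{d_1d_2\le\delta^{1-\kappa}\}$ has area at most $C\delta^{1-\kappa}\Lambda$. Hence $\|\omega-\Omega\|_{L^{5/2}}=o(\delta^{1/3})$, and the $W^{2,5/2}$ estimate for the odd extension gives the first bound in \eqref{f1}. The second is the standard logarithmic estimate for a vorticity satisfying \eqref{b1}. We prove \eqref{f2} in Appendix \ref{app}.

By comparison, $\psi_0\ge c\sin(\pi x/\ell)\sin\pi z$. The harmonic function $\p_x\psi_0$ is therefore at least $c\sin\pi z$ on $x=0$, and it vanishes on $z=0$, $z=1$ and $x=\ell/2$. Comparing it with $c\sinh(\pi(\frac\ell2-x))\sin\pi z$, and arguing in the same way for $\p_z\psi_0$, we find
\begin{equation}\label{torsion}
\p_1\psi_0\ge c(\tfrac\ell2-d_1)d_2,\qquad\p_2\psi_0\ge c(\tfrac12-d_2)d_1.
\end{equation}
Since $\delta^{1/3}\ll\rho$, this gives \eqref{f3}. The upper bounds in \eqref{f4} follow from \eqref{f1} and $\psi|_{\p D}=0$. For the lower bound, use \eqref{f1} on the central rectangle $\{d_1\ge\frac\ell4,\ d_2\ge\frac14\}$, and integrate \eqref{f2}--\eqref{f3} from the boundary elsewhere.

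Outside the central rectangle we have
\[
(\tfrac\ell2-d_1)\,\p_1\psi+(\tfrac12-d_2)\,\p_2\psi\ge cr.
\]
This follows from \eqref{f2} when $d_1,d_2\le4\rho$, and from \eqref{f1} and \eqref{torsion} otherwise. Thus $\psi$ decreases along rays from the center, and its low level sets are radial graphs. In terms of the polar angle $\phi$ about the center, the period of $\{\psi=h\}$ is at most $C\int\mathrm{d}\phi/r$. On this curve $r\ge ch$, and $r$ is also at least $c$ times the angle to the nearest corner. The period is therefore at most $C\Lambda$.
\end{proof}

We call $\U=\{X\in D:\psi(X)<4\delta H\}$ the \emph{layer}. By \eqref{f4} it lies in $\{d_1d_2<\delta^{1-\kappa}\}$, and in $\U$
\begin{equation}\label{thin}
d_1\ge\rho\ \Rightarrow\ d_2+|\psi_x|=O_*(\delta^{3/4}),\qquad d_2\ge\rho\ \Rightarrow\ d_1+|\psi_z|=O_*(\delta^{3/4}).
\end{equation}
At $(0,0)$ and $(\ell,1)$ a vertical stream strikes a horizontal side, and we call these the \emph{impact} corners. The other two are the \emph{release} corners.

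\subsection{Abstract estimates for $L_\sigma$}

The first lemma expresses homogenization in the core. Its proof follows the approach of \cite{NPR}.

\begin{lem}\label{lemcore}
Let $\delta H\le h\le3\delta H$, and let $f$ be bounded with $L_\sigma f=0$ in $\{\psi>h\}$. Then
\[
\osc_{\{\psi\ge h+\delta H\}}f\le\delta^{30}\osc_{\{\psi>h\}}f.
\]
\end{lem}

\begin{proof}
Let $d=\delta\sqrt H$ and $m=\osc_{\{\psi>h\}}f$, and normalize $f$ so that $|f|\le m$. For $j=1,2$, let $\chi_j(\psi)$ increase from $0$ to $1$ on the interval $[h+(j-1)d,h+jd]$. Testing with $\chi_1^2f$ removes the drift. Since $\int_{\{\psi=t\}}|\nabla\psi|=\int_{\{\psi>t\}}\omega\le C_M$, we get
\[
\int\chi_1^2|\nabla f|^2\le4m^2\int|\nabla\chi_1|^2\le C_Mm^2/d.
\]
Next test with $\chi_2^2\,v\cdot\nabla f$. The term $\int\chi_2^2\,v\cdot\nabla|\nabla f|^2$ vanishes, so \eqref{f1} gives
\[
\int\chi_2^2|v\cdot\nabla f|^2\le C_M(\delta^2\Lambda+\delta^4d^{-2})\int\chi_1^2|\nabla f|^2\le C_M\Lambda\delta^2m^2/d.
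\]
Integrate $v\cdot\nabla f$ along each streamline, and use the period bound and the coarea formula. This yields
\[
\int_{h+2d}^{h+3d}\big(\osc_{\{\psi=t\}}f\big)^2\rmd t\le C_M\Lambda^2\delta^2m^2/d.
\]
By the maximum principle, the oscillation on $\{\psi\ge h+3d\}$ is at most $C_M\Lambda H^{-1/2}m\le\delta^{\kappa/5}m$. Repeat this step $\lceil150/\kappa\rceil$ times. For small $\delta$ the total increase in $h$ is less than $\delta H$.
\end{proof}

In the layer we use the maximum principle, either with Dirichlet data on all of $\p\U$ or with the Neumann condition on the vertical sides. Note that
\begin{equation}\label{LF}
L_\sigma F(\Psi)=-\sigma F''(\Psi)|\nabla\psi|^2+\sigma\delta\,\omega F'(\Psi).
\end{equation}
The first barrier absorbs all polynomially small errors.

\begin{lem}\label{lemW}
There is $W\in C^2(\overline\U)$ with $0\le W=O_*(1)$, $L_\sigma W\ge1$, and $W_x=0$ on the vertical sides.
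\end{lem}

\begin{proof}
In $\U\cap\{x\le\frac\ell4,\ z\le\frac14\}$, consider $W_0=\Lambda^2\log(x^2+\rho^2)-\log(z^2+\delta^2)$. We have
\[
-L_\sigma\log(z^2+\delta^2)=\frac{2z\psi_x}{z^2+\delta^2}+\frac{2\sigma\delta^2(\delta^2-z^2)}{(z^2+\delta^2)^2},\qquad L_\sigma\log(x^2+\rho^2)=\frac{2x\psi_z}{x^2+\rho^2}+O(\delta).
\]
If $x\le\rho$, the first expression is at least $c$ by \eqref{f2}--\eqref{f3}, and the second is at least $-O_*(\delta)$ by \eqref{f2} and \eqref{thin}. If $x\ge\rho$, the first is at least $-C_M\Lambda$ and the second is at least $c$. In both cases $L_\sigma W_0\ge c$. The same function of $(d_1,d_2)$ works at the other impact corner. At the release corners, exchange $d_1$ and $d_2$.

Cut off these four functions by fixed products of functions of $d_1$ and of $d_2$, equal to one near the corners. This creates errors of size $C\Lambda^3$, supported in $\{r\ge c\}$. By \eqref{LF},
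\[
L_\sigma(16H^2-\Psi^2)\ge cr^2-O_*(\delta).
\]
Adding $\Lambda^4(16H^2-\Psi^2)+\Lambda^4$ and multiplying by a constant gives $W$.
\end{proof}

We next define versions of the coordinate $s$ that are frozen near the corners. Let $s_h(0)=0$, and let $s_h'(x)$ be a constant multiple of $\Omega^{-1}\psi_z(x,0)$ times a cutoff that vanishes for $d_1\le4\rho$ and equals one for $d_1\ge5\rho$. Choose the constant so that $s_h(\ell)=a$. By \eqref{f1} it is $1+O(\delta^{1/3})$, and so
\[
s_h'=\Omega^{-1}\psi_z(x,0)+O_*(\rho),\qquad s_h''=O_*(1).
\]
In the same way define $s_v(z)$ along the left side, with $s_v(1)=0$, $s_v(0)=b$ and $s_v'=-\Omega^{-1}\psi_x(0,z)+O_*(\rho)$.

Suppose that $\Phi_s=\Phi_{YY}$ and $|\p_Y^j\Phi|\le C\mu^{-j}$ for $j\le4$. Then
\begin{equation}\label{plug}
L_\sigma\big[\Phi(s_h,Y)\big]=O_*(\mu)\ \text{ for }z\le4\rho,\qquad L_\sigma\big[\Phi(s_v,Y)\big]=O_*(\mu)\ \text{ for }x\le4\rho.
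\end{equation}
Indeed, with $s=s_h$ or $s=s_v$, the left side equals
\[
\big(v\cdot\nabla s-\Omega^{-1}|\nabla\psi|^2\big)\Phi_{YY}-\sigma\delta^2\big(\Phi_{ss}|\nabla s|^2+\Phi_s\Delta s+2\Phi_{sY}\nabla s\cdot\nabla Y+\Phi_Y\Delta Y\big).
\]
The first term is $O_*(\rho\mu^{-2})=O_*(\mu)$, and the second is $O_*(\delta\mu^{-3})$.

The second barrier handles the impact corner. Fix a smooth nondecreasing function $\chi_0$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Let $\chi=\chi_0(x/\rho)$, and let $\xi(x)$ be a fixed cutoff equal to $1$ for $x\le\frac\ell2$ and to $0$ for $x\ge\frac{3\ell}4$. Put
\[
G_\alpha=e^{-\alpha\Lambda z^2/\delta^2},\qquad K(s,Y)=\frac{\mu}{\sqrt{s+\mu^2}}\,e^{-Y^2/4(s+\mu^2)},
\]
\[
B_\alpha=(1-\chi)\,G_\alpha+2\chi\,\xi\,K(s_h,Y)\,\mathbf{1}_{\{z<\rho\}}.
\]
By \eqref{thin}, $B_\alpha\in C^2(\overline\U)$. It satisfies $0\le B_\alpha\le3$, it equals $G_\alpha$ for $x\le2\rho$, and it vanishes for $x\ge\frac{3\ell}4$. Also $B_\alpha\ge1$ on $\{z=0,\ x\le3\rho\}$.

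\begin{lem}\label{lemB}
There is $\alpha_0\ge c$ such that, for $\alpha\in\{\alpha_0,\frac12\alpha_0\}$, we have in $\U$
\[
L_\sigma B_\alpha\ge c\Lambda(1-\chi)G_\alpha+\psi_z\,\chi'\,K(0,Y)\,\mathbf{1}_{\{z<\rho\}}-O_*(\mu).
\]
The first two terms on the right are nonnegative.
\end{lem}

\begin{proof}
For $x,z\le4\rho$ and $\alpha$ small, \eqref{f2} gives
\[
L_\sigma G_\alpha=2\alpha\Lambda\Big(\sigma+\frac{z\psi_x-2\sigma\alpha\Lambda z^2}{\delta^2}\Big)G_\alpha\ge2\sigma\alpha\Lambda G_\alpha.
\]
For $z\ge\rho$, the function $G_\alpha$ and its derivatives are smaller than any power of $\delta$. The function $K$ satisfies \eqref{plug}. On the support of $\xi'$ we have $s_h\ge c$, so $K$ and its derivatives are $O(\mu)$ there.

It remains to consider the terms in which $\chi$ is differentiated, with $z<\rho$. There $s_h=0$, and these terms equal
\[
\psi_z\chi'\,\big(2K(0,Y)-G_\alpha\big)+O_*(\mu).
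\]
By \eqref{f2}, $\psi_z\chi'\ge0$. By \eqref{f4}, $Y\le C_M\Lambda\rho z/\delta$. Since $\rho/\mu=\mu^2$, this implies $G_\alpha\le K(0,Y)$.
\end{proof}

\subsection{$\theta_\sigma$ estimates}

Write $\theta=\theta_\sigma$.

\begin{lem}\label{lemder}
We have $|\nabla\theta|\le C_M\Lambda^{1/2}\delta^{-1}$ and $|\nabla^2\theta|\le C_M\Lambda\delta^{-2}$ everywhere. Moreover, $|\theta|\le\delta^{30}$ on $\{\psi\ge2\delta H\}$ and $|\nabla\theta|\le\delta^{13}$ on $\{\psi\ge3\delta H\}$.
\end{lem}

\begin{proof}
Let $\lambda=1+\|\nabla v\|_{L^\infty}\le C_M\Lambda$, and let $X(t)$ be a trajectory of $v$. On the unit parabolic cylinder, the function
\[
\tilde\theta(t,y)=\theta\big(X(t/\lambda)+\delta\lambda^{-1/2}y\big)
\]
has bounded oscillation. It solves $\p_t\tilde\theta+\tilde v\cdot\nabla\tilde\theta=\sigma\Delta\tilde\theta$ with $\tilde v(t,0)=0$ and $|\nabla_y\tilde v|\le1$. Interior $W^{2,1}_p$ estimates, applied to $\tilde\theta$ and then to $\nabla\tilde\theta$, bound its first two spatial derivatives. This proves the first two bounds.

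Since $\theta$ vanishes at the center of $D$, Lemma \ref{lemcore} gives the third. The last follows by interpolation on segments of length $\delta^{16}$.
\end{proof}

We now compare $\theta$ with the periodic layer. For $0\le s\le a+b+1$, set
\[
\Theta^v(s,\cdot)=-\sN_s\vartheta,\qquad\Theta^h(s,\cdot)=E_s-\sD_s\sN_b\vartheta.
\]
These are the profiles on the left side and on the bottom. They satisfy $\Theta^h(0,\cdot)=\Theta^v(b,\cdot)$ and $\Theta^h(a,\cdot)=\vartheta=-\Theta^v(0,\cdot)$. The even extension of $\vartheta$ is Lipschitz, so Lemma \ref{lemlayer} gives
\begin{gather}
|\Theta^h|+|\Theta^v|+|\Theta^v_Y|\le Ce^{-cY},\label{decay}\\
|\Theta^v(\mu^2,\cdot)+\vartheta|+|\Theta^h(a+\mu^2,\cdot)-\vartheta|\le C\mu.\label{m1}
\end{gather}
The difference $\Theta^h(s,\cdot)-\Theta^v(b+s,\cdot)$ solves the heat equation with zero initial data and bounded boundary data. It is therefore bounded by $CE_s$, and
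\begin{equation}\label{m2}
|\Theta^h(\mu^2,Y)-\Theta^v(b+\mu^2,Y)|\le CK(0,Y).
\end{equation}

\begin{lem}\label{lemcomp}
Let $\theta^v=\Theta^v(s_v+\mu^2,Y)$. In $\U\cap\{x\le2\rho\}$ we have
\[
|\theta-\theta^v|\le CG_{\alpha_0}+O_*(\mu).
\]
\end{lem}

\begin{proof}
Let $\theta^h=\Theta^h(s_h+\mu^2,Y)$ near the bottom. Define $\theta^v$ near the right side and $\theta^h$ near the top by oddness under $\iota$. In $\U$, set
\[
\theta^{\rm app}=\big(1-\chi_0(d_1/\rho)\big)\,\theta^v+\chi_0(d_1/\rho)\,\theta^h.
\]
This is well defined by \eqref{thin}, and $\p_x\theta^{\rm app}=0$ on the vertical sides. Because of the time shift $\mu^2$, estimate \eqref{plug} applies to $\theta^v$ and $\theta^h$.

Both $s_h$ and $s_v$ are constant in each transition zone $2\rho\le d_1\le3\rho$. There the cutoff contributes
\[
(\theta^h-\theta^v)\,v\cdot\nabla\chi_0(d_1/\rho)+O_*(\mu),\qquad\text{with }|v\cdot\nabla\chi_0(d_1/\rho)|\le C_M\Lambda.
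\]
At a release corner this is $O_*(\mu)$ by \eqref{m1}. At the impact corner $(0,0)$ it is at most $C\psi_z\chi'K(0,Y)+O_*(\mu)$ in absolute value, by \eqref{m2}.

On the bottom, $\theta-\theta^{\rm app}$ is bounded for $x\le3\rho$, and it is $O(\mu)$ for $x\ge3\rho$ by \eqref{m1}. On $\{\psi=4\delta H\}$ it is $O(\delta^{30})$, by \eqref{decay} and Lemma \ref{lemder}. The maximum principle and Lemmas \ref{lemW} and \ref{lemB} now give
\[
|\theta-\theta^{\rm app}|\le C(B_{\alpha_0}+B_{\alpha_0}\circ\iota)+O_*(\mu)(1+W)\quad\text{in }\U.
\]
Restricting to $x\le2\rho$ proves the lemma.
\end{proof}

The flux $\int_0^\ell(w\theta-\sigma\delta^2\theta_z)\rmd x$ is independent of $z$, and it equals $\int_Dw\theta+\sigma\delta^2\ell$. We evaluate it at $z=\frac12$. By Lemma \ref{lemder}, the part outside $\U$ and the term containing $\theta_z$ contribute $O_*(\delta^2)$. On the left part of $\U$ we have $w\rmd x=-\delta\sqrt{\sigma\Omega}\rmd Y$, and $\int_0^\infty\Theta^v\rmd Y=-\frac12J$. The right part contributes equally by symmetry. Lemma \ref{lemcomp} therefore gives
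\begin{equation}\label{flux}
\int_Dw\,\theta_\sigma=\delta\sqrt{\sigma\Omega}\,\big(J+O_*(\mu)\big).
\end{equation}

We turn to the buoyancy torque $g$ in \eqref{next}. It is essential that the constant in front of the main term does not depend on $M$.

\begin{lem}\label{lemg}
Let $\Gamma=G_{\alpha_0/2}\mathbf{1}_{\{x\le\rho\}}$. There are $C_1,\beta>0$, independent of $\eta$, $M$ and $\kappa$, such that in $\U$
\[
|g|\le C_1|\psi_x|e^{-\beta\Psi}+C_M\Lambda^{1/2}(\Gamma+\Gamma\circ\iota)+O_*(\mu^{1/2}).
\]
\end{lem}

\begin{proof}
It suffices to bound $\delta|\theta_x|$. By Lemma \ref{lemder} we may assume $\psi\le3\delta H$.

If $d_1\ge\rho$, write the equation as $\psi_z\theta_x=\psi_x\theta_z+\sigma\delta^2\Delta\theta$. Then \eqref{f3}, \eqref{thin} and Lemma \ref{lemder} give $\delta|\theta_x|=O_*(\delta^{1/2})$.

If $x\le\rho$, let $\epsilon=CG_{\alpha_0}(z)+O_*(\mu)$ be the bound in Lemma \ref{lemcomp}. It is constant on horizontal lines. Let $I$ be the segment of length $\delta\sqrt{\epsilon/\Lambda}\le\delta$ extending to the right of the given point. It stays in $\U\cap\{x\le2\rho\}$. Taylor's formula and the bound on $\nabla^2\theta$ give
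\[
\delta|\theta_x|\le\delta\sup_I|\theta^v_x|+C_M\sqrt{\Lambda\epsilon}.
\]
By \eqref{decay}, $\delta|\theta^v_x|\le C|\psi_x|e^{-c\Psi}$. Along $I$, the variable $\Psi$ changes by at most $C$, and $\psi_x$ changes by $O_*(\delta)$. This proves the bound for $x\le\rho$. The case $x\ge\ell-\rho$ follows by symmetry.
\end{proof}

\subsection{$\omega'$ and $\Omega'$ estimates}

We can now close the bootstraps.

\begin{proof}[Proof of Proposition \ref{propmain}]
Fix $\eta$ as in Lemma \ref{lemflow}.

\smallskip\noindent\emph{The core.}
If $f|_{\p D}=0$, then $\|f\|_{L^\infty}\le C\delta^{-2}\|L_\sigma f\|_{L^\infty}$. This is the Stampacchia estimate, whose constant does not depend on a divergence-free drift \cite{BKNR}. In particular $|\omega'|\le\delta^{-3}$.

Let $f_0$ vanish on $\p D$ and solve $L_{\Pra}f_0=g\mathbf{1}_{\{\psi>3\delta H\}}$. Lemma \ref{lemder} gives $|f_0|\le C\delta^{12}$. Applying Lemma \ref{lemcore} to $\omega'-f_0$, we obtain
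\begin{equation}\label{core}
|\omega'-\Omega'|\le\delta^7\quad\text{in }D\setminus\U.
\end{equation}

\smallskip\noindent\emph{The layer.}
Let $r_0=\frac18\min(\ell,1,\eta/C_1)$. Choose $\zeta\in C^\infty(\overline D)$ supported in $\{r\le2r_0\}$, with $0\le\zeta\le4r_0$, such that on $\{r\le r_0\}$
\[
\zeta=2r_0-d_2\ \text{ at the impact corners},\qquad\zeta=2r_0+d_2\ \text{ at the release corners}.
\]
In $\U\cap\{r\le r_0\}$ we have $v\cdot\nabla\zeta=\p_1\psi\ge|\psi_x|-O_*(\delta^{3/4})$, by \eqref{f2}, \eqref{f3} and \eqref{thin}. In $\U\cap\{r\ge r_0\}$ we have $|\nabla\psi|\ge cr_0$. Set
\[
V=C_0\big(1-e^{-\beta\Psi/2}\big)+\zeta e^{-\beta\Psi}.
\]
By \eqref{LF},
\[
L_{\Pra}V=\Pra\,\beta^2\Big(\frac{C_0}4e^{-\beta\Psi/2}-\zeta e^{-\beta\Psi}\Big)|\nabla\psi|^2+e^{-\beta\Psi}\,v\cdot\nabla\zeta+O_*(\delta).
\]
We can therefore choose $C_0$, depending on $r_0$ but not on $M$, so that
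\[
L_{\Pra}V\ge|\psi_x|e^{-\beta\Psi}-O_*(\delta^{3/4})\quad\text{in }\U.
\]
Also $L_{\Pra}(1-e^{-\Psi})\ge-O_*(\delta)$. Let $B=B_{\alpha_0/2}$, with $\sigma=\Pra$. By \eqref{core} and Lemmas \ref{lemW}, \ref{lemB} and \ref{lemg}, the function
\[
C_1V+2|\Omega'|(1-e^{-\Psi})+C_M\Lambda^{-1/2}(B+B\circ\iota)+O_*(\mu^{1/2})(1+|\Omega'|)(1+W)
\]
is a supersolution for $\pm\omega'$ in $\U$. Take $\kappa$ small enough that $O_*(\mu^{1/2})\to0$. Then, uniformly over $\X$,
\begin{equation}\label{omlayer}
|\omega'|\le C_1V+2|\Omega'|(1-e^{-\Psi})+o(1)\,(1+|\Omega'|)\quad\text{in }\U.
\end{equation}

\smallskip\noindent\emph{Selection of $\Omega'$.}
Multiply \eqref{next} by $\psi$ and integrate. The transport term vanishes, which leaves the exact form of the Feynman--Lagerstrom condition:
\[
\delta\int_D\omega\,\omega'=\int_Dw\,(\theta_1-\R\theta_\tau).
\]
By \eqref{b1}, \eqref{b2}, \eqref{core} and \eqref{omlayer},
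\[
\int_D\omega\,\omega'=\ell\,\Omega\,\Omega'+O_*(\delta)(1+|\Omega'|).
\]
Together with \eqref{flux}, this gives
\[
\Omega'=\mathsf{k}\,(1-\sqrt\tau\,\R)\,\Omega^{-1/2}+O_*(\mu)=\Omega_*^{3/2}\,\Omega^{-1/2}+O_*(\mu).
\]
Since $\frac1{12}>\frac3{40}$, both \eqref{pflux} and \eqref{pomega} hold when $\kappa$ is small. The function $\Omega\mapsto\Omega_*^{3/2}\Omega^{-1/2}$ maps $[\frac12\Omega_*,2\Omega_*]$ into its interior, so $\Omega'$ belongs to this interval.

\smallskip\noindent\emph{The bootstraps.}
Set $M=C_1(C_0+4r_0)+4\Omega_*+1$, which depends only on $\eta$ and the data. Then choose $\kappa$ small enough for all the preceding steps. By \eqref{core} and \eqref{omlayer}, $|\omega'|\le M$. The interior gradient estimate on balls of radius $\delta^2$, applied to the odd extension, gives $|\nabla\omega'|\le C_M\delta^{-2}\le\delta^{-3}$. This is \eqref{b1}, and \eqref{b2} follows from \eqref{core}.

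Where $d_1d_2\le\delta^{1+\kappa}$, we have $\Psi\le C_M\Lambda\delta^\kappa=o(1)$ by \eqref{f4}. There \eqref{omlayer} gives $|\omega'|\le4C_1r_0+o(1)\le\eta$, which is \eqref{b3}. Finally, $\omega'\circ\iota=\omega'$ by uniqueness. Thus $(\Omega',\omega')\in\X$. The remaining assertions are contained in Lemmas \ref{lemflow} and \ref{lemder}.
\end{proof}

\appendix

\section{The flow near a corner}\label{app}

We prove \eqref{f2}, by a variant of the key lemma in \cite{KS}. Conditions \eqref{b1}--\eqref{b3} have the same form at all four corners and are symmetric in $d_1$ and $d_2$. It therefore suffices to show that $\psi_x\ge c\Lambda z$ for $0<x,z\le4\rho$.

Near its pole, the periodic Green function is $-\frac1{2\pi}\log|y|$ plus a smooth function. Let $c_0=\frac18\min(\ell,1)$ and $z_*=\max(2z,\delta^3)$. We claim that
\begin{equation}\label{strain}
\frac{\psi_x(x,z)}{z}=\frac1\pi\int_{z_*<|y|<c_0}\frac{y_1y_2}{|y|^4}\,\omega(x+y_1,y_2)\rmd y+O(M+1).
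\end{equation}
To see this, use $\psi_x(x,0)=0$ and write $\psi_x(x,z)-\psi_x(x,0)$ as a Green integral, centered at $(x,0)$. The regions $|y|<2z$ and $|y|>c_0$ contribute $O(Mz)$. In between, expand the kernel to first order in $z$. The remainder is $O(z^2|y|^{-3})$ and contributes $O(Mz)$. Finally, $|\omega(x+y_1,y_2)|\le\delta^{-3}|y_2|$, so the region $2z<|y|<\delta^3$ contributes $O(z)$.

We compare $\omega$ with
\[
\omega_m(y)=\Omega\operatorname{sgn}(y_1y_2)\,\mathbf{1}_{\{|y_1y_2|>\delta\}}.
\]
For $y_2>0$ this function is nondecreasing in $y_1$, and it is odd in $y_2$. Pairing $y_1$ with $-y_1$, its contribution to \eqref{strain} is
\[
\frac2\pi\int_{\substack{z_*<|y|<c_0\\ y_1,y_2>0}}\frac{y_1y_2}{|y|^4}\,\big[\omega_m(x+y_1,y_2)-\omega_m(x-y_1,y_2)\big]\rmd y.
\]
The bracket is nonnegative. It equals $2\Omega$ when $y_1,y_2\ge10\rho$, because $\rho^2\gg\delta$. The integral is therefore at least $c\log(1/\rho)=\frac c4\Lambda$.

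By \eqref{b2} and \eqref{b3}, $|\omega-\omega_m|\le\eta$ outside the set $Z=\{\delta^{1+\kappa}<|y_1y_2|<\delta^{1-\kappa}\}$. This part of the error contributes at most $C\eta\Lambda$ to \eqref{strain}. On $Z$ we have $|\omega-\omega_m|\le2M$. Substituting $|y_2|=t|y_1|$ gives
\[
\int_{(x+y_1,y_2)\in Z}\frac{|y_1y_2|}{|y|^4}\rmd y=2\int_0^\infty\frac{t}{(1+t^2)^2}\int_{\delta^{1+\kappa}<t|y_1||x+y_1|<\delta^{1-\kappa}}\frac{\mathrm{d}y_1}{|y_1|}\rmd t.
\]
The interval $|x+y_1|\le x/2$ contributes at most $\log3$ to the inner integral. Outside this interval, $|x+y_1|$ is comparable to $x+|y_1|$. The constraint then confines $|y_1|$ to an interval whose endpoints have ratio at most $C\delta^{-2\kappa}$. Hence the whole expression is at most $C(1+\kappa\Lambda)$.

Collecting these bounds, we find
\[
\frac{\psi_x(x,z)}{z}\ge(c-C\eta-CM\kappa)\,\Lambda-C(M+1).
\]
Choose $\eta$ with $C\eta\le c/4$, then $\kappa$ with $CM\kappa\le c/4$, and then $\delta$ small. This proves \eqref{f2}, with a constant independent of $M$.\qed

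\begin{thebibliography}{99}

\bibitem{BG} P. G. Baines and A. E. Gill, On thermohaline convection with linear gradients, J. Fluid Mech. 37 (1969).

\bibitem{BGKM} N. J. Balmforth, S. A. Ghadge, A. Kettapun and S. D. Mandre, Bounds on double-diffusive convection, J. Fluid Mech. 569 (2006).

\bibitem{Batchelor} G. K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number, J. Fluid Mech. 1 (1956).

\bibitem{BKNR} H. Berestycki, A. Kiselev, A. Novikov and L. Ryzhik, The explosion problem in a flow, J. Anal. Math. 110 (2010).

\bibitem{BHMW} J. L. Bona, C.-H. Hsia, T. Ma and S. Wang, Hopf bifurcation for two-dimensional doubly diffusive convection, Appl. Anal. 90 (2011).

\bibitem{Childress} S. Childress, Alpha-effect in flux ropes and sheets, Phys. Earth Planet. Inter. 20 (1979).

\bibitem{CC} G. P. Chini and S. M. Cox, Large Rayleigh number thermal convection: heat flux predictions and strongly nonlinear solutions, Phys. Fluids 21 (2009).

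\bibitem{DIN} T. D. Drivas, S. Iyer and T. T. Nguyen, The Feynman--Lagerstrom criterion for boundary layers, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2308.15447.

\bibitem{FP} A. Fannjiang and G. Papanicolaou, Convection enhanced diffusion for periodic flows, SIAM J. Appl. Math. 54 (1994).

\bibitem{FGLT} M. Fei, C. Gao, Z. Lin and T. Tao, Prandtl--Batchelor flows on a disk, Comm. Math. Phys. 397 (2023); arXiv:2111.03996.

\bibitem{FL} R. P. Feynman and P. A. Lagerstrom, Remarks on high Reynolds number flows in finite domains, Proc. IX International Congress on Applied Mechanics (1956).

\bibitem{GLZ} C. Gao, Z. Lin and J. Zhao, Prandtl--Batchelor and flux-expulsion selection for steady MHD flows in a disk, arXiv:2608.05994.

\bibitem{HM} H. E. Huppert and D. R. Moore, Nonlinear double-diffusive convection, J. Fluid Mech. 78 (1976).

\bibitem{Joseph} D. D. Joseph, Global stability of the conduction-diffusion solution, Arch. Ration. Mech. Anal. 36 (1970).

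\bibitem{KS} A. Kiselev and V. \v{S}ver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, Ann. of Math. 180 (2014).

\bibitem{LS} P. F. Linden and T. G. L. Shirtcliffe, The diffusive interface in double-diffusive convection, J. Fluid Mech. 87 (1978).

\bibitem{NPR} A. Novikov, G. Papanicolaou and L. Ryzhik, Boundary layers for cellular flows at high P\'eclet numbers, Comm. Pure Appl. Math. 58 (2005).

\bibitem{Proctor} M. R. E. Proctor, Steady subcritical thermohaline convection, J. Fluid Mech. 105 (1981).

\bibitem{Radko} T. Radko, Double-Diffusive Convection, Cambridge University Press, 2013.

\bibitem{Robinson} J. L. Robinson, Finite amplitude convection cells, J. Fluid Mech. 30 (1967).

\bibitem{Spruit} H. C. Spruit, Semiconvection: theory, Astron. Astrophys. 552 (2013).

\bibitem{Tim} M.-L. Timmermans, J. Toole, R. Krishfield and P. Winsor, Ice-Tethered Profiler observations of the double-diffusive staircase in the Canada Basin thermocline, J. Geophys. Res. 113 (2008).

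\bibitem{Turner} J. S. Turner, The coupled turbulent transports of salt and heat across a sharp density interface, Int. J. Heat Mass Transfer 8 (1965).

\bibitem{Veronis} G. Veronis, On finite amplitude instability in thermohaline convection, J. Mar. Res. 23 (1965).

\bibitem{Wen} B. Wen, D. Goluskin, M. LeDuc, G. P. Chini and C. R. Doering, Steady Rayleigh--B\'enard convection between stress-free boundaries, J. Fluid Mech. 905 (2020); arXiv:2007.02530.

\end{thebibliography}

\end{document}
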